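\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rO}{\operatorname{O}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\hK}{\widehat{K}}
\let\phi=\varphi

\title[Real Second Order Freeness]{Real Second Order Freeness\\
and Infinitesimal Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mingo and Popa proved that two independent families of random
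matrices, each with a real second order limit distribution, are
asymptotically real second order free when one of them is
orthogonally invariant. We give a short, self-contained proof under
the same hypotheses. Differentiating the invariance gives one
identity for the cumulants of traces, and the theorem follows from it
by induction. Neither the Weingarten function nor concentration of
measure is used.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{v1} discovered that independent random matrices in
generic position become free as their size $d$ grows. Freeness
determines the limits of expected traces. The corresponding rule for
covariances of traces is second order freeness, which was defined in
\cite{ms} and established for unitarily invariant ensembles in
\cite{mss}. Redelmeier \cite{r1} found that real ensembles obey a
different rule, in which transposes occur. It is called real second
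order freeness.

The main theorem of Mingo and Popa \cite{mp} says that this rule holds
for any two independent families with real second order limit
distributions, provided that one family is orthogonally invariant. It
is Theorem \ref{thm:main} below. Their proof, and the one given by
Redelmeier in \cite{r2}, start from the Weingarten formula of Collins
and \'Sniady \cite{cs}. A product of traces is expanded over pairs of
pairings, the order of each term is estimated, and the terms that
survive are classified.

Our proof makes no such expansion. We rotate the invariant family by
an infinitesimal amount and obtain a loop, or Schwinger--Dyson,
equation. Equations of this kind are well known. Pastur and Vasilchuk
\cite{pv} used them for resolvents of sums, and Collins, Guionnet, and
Maurel-Segala \cite{cgm} for unitary and orthogonal matrix integrals.
The limiting first order equation, (\ref{eq:limone}) below, is the
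description of freeness by Voiculescu's liberation derivation
\cite{v2}.

The closest earlier work is of two kinds. C\'ebron and Mingo
\cite[\S 4]{cm} derive the equation for one expected trace, which is
the case $r=0$ of our Proposition \ref{prop:loop}, in their study of
real infinitesimal freeness. Guionnet and Novak \cite{gn} use the
equations for cumulants of all orders to prove a central limit theorem
for unitary models; see also Figalli and Guionnet \cite{fg}. In
\cite{gn} the unitaries are multiplied by deterministic matrices of
bounded norm, and the a priori bounds needed to solve the equations
come from concentration of measure.

The hypotheses of \cite{mp} supply no such norm bounds. What we add is
the observation that, in this setting, the equations bound their own
solution. There are finitely many cumulants of a given degree, and
their maximum $M_d$ satisfies $M_d \leq C + CM_d/d$. In the limit, one
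term of the same equation is the sum over spoke diagrams that defines
real second order freeness.

\subsubsection*{Illustrative examples}
Let $A$ and $B$ be independent, with $A$ orthogonally invariant, and
let $\tr = d^{-1}\Tr$. The simplest loop equation is
\[
\E\tr(AB) = \E\tr(A)\,\E\tr(B)
+ d^{-1}\big\{\E\tr(AB) - \E\tr(A^tB)\big\}.
\]
This is not a recursion, because $A^tB$ is no simpler than $AB$. But
the same equation holds with $A^t$ in place of $A$. So if $\E\tr(A)$
and $\E\tr(B)$ converge, the larger $M_d$ of $|\E\tr(AB)|$ and
$|\E\tr(A^tB)|$ satisfies $M_d \leq C + 2M_d/d$. Hence $M_d$ is
bounded and the last term of the equation tends to $0$. The general
case works in the same way.

To see why we avoid norms, let $z = (1,\sqrt{-1},0,\dots,0)^t$, let
$O$ be a Haar orthogonal matrix, and put $A = e^d\,Ozz^tO^{-1}$. Then
$A^t = A$, $A^2=0$, and $\Tr(A)=0$. Thus $A$ is orthogonally invariant
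and has a real second order limit distribution, although
$\|A\| = 2e^d$.

\subsubsection*{The Organization of the Paper}
Section \ref{sec:definitions} contains the definitions. The loop
equation is derived in section \ref{sec:loop}, and in section
\ref{sec:convergence} it is used to show that all normalized cumulants
converge. Section \ref{sec:freeness} identifies the limits of the
first two cumulants. Section \ref{sec:main} disposes of the higher
ones and completes the proof. Section \ref{sec:remarks} comments on
Haar matrices and on the unitary case.

\section{Real Second Order Freeness}\label{sec:definitions}

For each $d$ let $\{A_i\}_i$ and $\{B_j\}_j$ be families of
$d\times d$ random matrices. As in \cite{mp}, their entries are
assumed to have moments of all orders; the entries may be complex.
Each assertion to be proved involves finitely many matrices, so we
take both families to be finite. We write $[r]=\{1,\dots,r\}$.

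\begin{notation}
Let $\cC$ be the algebra of complex polynomials in non-commuting
variables $x_i, x_i^t, y_j, y_j^t$, with its linear
anti-automorphism $p \mapsto p^t$. Let $\cA$ and $\cB$ be the unital
subalgebras generated by the $x_i,x_i^t$ and by the $y_j,y_j^t$
respectively. A polynomial also stands for the random matrix obtained
by substituting $A_i, A_i^t, B_j, B_j^t$ for its variables. With
$\rk_r$ the classical $r$-linear cumulant, put
\[
K(p_1,\dots,p_r) = \rk_r(\Tr p_1,\dots,\Tr p_r).
\]
The \emph{normalized cumulants} are $\hK(p) = d^{-1}K(p)$ and, for
$r\geq2$, $\hK(p_1,\dots,p_r) = K(p_1,\dots,p_r)$.
\end{notation}

These functions are multilinear and symmetric. In each argument they
are tracial and invariant under transposition. We have $\hK(1)=1$, and
a cumulant with two or more arguments vanishes if one of them is
constant.

\begin{definition}
The family $\{A_i\}_i$ has a \emph{real second order limit
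distribution} if $\hK(p_1,\dots,p_r)$ converges as $d\to\infty$ for
all $r\geq 1$ and $p_1,\dots,p_r\in\cA$, and the limit is $0$ when
$r\geq3$. The definitions for $\{B_j\}_j$ and for the union of the two
families are obtained by replacing $\cA$ with $\cB$ and $\cC$. We
denote the limits by $\phi_r$ and write $\phi=\phi_1$.
\end{definition}

The limits inherit the properties of $\hK$ listed above. So when the
union has a limit distribution, $(\cC,\phi,\phi_2,t)$ is a real second
order non-commutative probability space in the sense of \cite{mp}.

A tuple $(a_1,\dots,a_m)$ is \emph{centred} if $\phi(a_i)=0$ for all
$i$, and \emph{alternating} if its entries are taken from $\cA$ and
$\cB$ in turn, starting with either. An alternating tuple is
\emph{cyclically alternating} if $m=1$ or $m$ is even.

\begin{definition}\label{def:free}
The two families are \emph{asymptotically real second order free} if
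their union has a real second order limit distribution and the
following conditions hold.
\begin{enumerate}
\item $\cA$ and $\cB$ are free, that is, $\phi(a_1\cdots a_m)=0$ for
every centred alternating tuple with $m \geq 1$.
\item Let $(a_1,\dots,a_m)$ and $(b_1,\dots,b_n)$ be centred and
cyclically alternating. Then $\phi_2(a_1\cdots a_m,b_1\cdots b_n)$ is
$0$ if $m\neq n$, or if $m=n=1$ and $a_1,b_1$ come from different
subalgebras. If $m=n\geq2$ it equals
\begin{equation}\label{eq:spoke}
\sum_{k=1}^{n}\bigg\{\prod_{i=1}^n\phi(a_ib_{k-i})
+\prod_{i=1}^n\phi(a_ib_{k+i}^t)\bigg\},
\end{equation}
with indices read modulo $n$.
\end{enumerate}
\end{definition}

The two products in (\ref{eq:spoke}) are the contributions of the
standard and the reversed spoke diagrams of \cite[\S 5]{mp}.

\begin{definition}
The family $\{A_i\}_i$ is \emph{orthogonally invariant} if, for every
real orthogonal matrix $O$, the entries of $\{OA_iO^{-1}\}_i$ have the
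same joint moments as those of $\{A_i\}_i$.
\end{definition}

In sections \ref{sec:loop} to \ref{sec:main} we assume that the two
families are independent, that each has a real second order limit
distribution, and that $\{A_i\}_i$ is orthogonally invariant.

\section{An Identity for Cumulants of Traces}\label{sec:loop}

\begin{notation}
An \emph{even word} is a product $w=a_1\cdots a_m$ with $m\geq2$ even,
$a_1,a_3,\ldots\in\cA$, and $a_2,a_4,\ldots\in\cB$. The factorization
is part of the data. For $0\leq l\leq m-1$ let $u_l=a_1\cdots a_l$ and
$v_l=a_{l+1}\cdots a_m$, so that $u_0=1$ and $v_0=w$. Put
\[
Dw=\sum_{l=0}^{m-1}(-1)^l\,v_lu_l .
\]
We regard every monomial as an even word whose factors are monomials,
allowing the first and last factors to be $1$. Given $p_1,\dots,p_r$
and $S\subseteq[r]$, we write $p_S$ for the list $(p_j)_{j\in S}$.
\end{notation}

\begin{proposition}\label{prop:loop}
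Let $r\geq0$ and let $w=a_1\cdots a_m$ and $p_1,\dots,p_r$ be even
words. Then
\begin{multline}\label{eq:loop}
\sum_{l=0}^{m-1}(-1)^l\Big\{
\sum_{S\subseteq[r]}K(u_l,p_S)\,K(v_l,p_{[r]\setminus S})\\
+K(u_l,v_l,p_{[r]})-K(u_l^tv_l,p_{[r]})\Big\}\\
=\sum_{j=1}^rK\big((w^t-w)\,Dp_j,\;p_{[r]\setminus\{j\}}\big).
\end{multline}
\end{proposition}

\begin{proof}
Let $H$ be a real antisymmetric matrix and $f$ a polynomial in the
entries of the $A_i$ and $B_j$. Replace every $A_i$ by
$e^{\theta H}A_ie^{-\theta H}$ and let $\partial_Hf$ be the derivative
of $f$ at $\theta=0$. By independence and invariance the replacement
does not change $\E(f)$. Thus $\E(\partial_Hf)=0$. (The rotated $f$ is
a finite sum of monomials in the entries with coefficients smooth in
$\theta$, so we may differentiate under the expectation.)

Since $e^{\theta H}$ is orthogonal, it conjugates $A_i^t$ in the same
way as $A_i$. Hence $\partial_Ha=Ha-aH$ for $a\in\cA$, while
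$\partial_Hb=0$ for $b\in\cB$. The product rule gives
\[
\partial_Hw=\sum_{l=0}^{m-1}(-1)^l\,u_lHv_l,
\qquad
\partial_H\Tr p_j=\Tr(H\,Dp_j).
\]
Let $e_{\alpha\beta}$ be the matrix units and
$H^{\alpha\beta}=e_{\alpha\beta}-e_{\beta\alpha}$. For any matrices
$U$ and $V$,
\begin{align*}
\sum_{\alpha,\beta=1}^d(UH^{\alpha\beta}V)_{\alpha\beta}
&=\Tr U\,\Tr V-\Tr(U^tV),\\
\sum_{\alpha,\beta=1}^dU_{\alpha\beta}\Tr(H^{\alpha\beta}V)
&=\Tr(UV)-\Tr(U^tV).
\end{align*}

Let $Y=\sum_js_j\Tr p_j$, where $s_1,\dots,s_r$ are formal variables,
and for a random variable $X$ define the formal power series
$\langle X\rangle=\E(Xe^Y)/\E(e^Y)$. Apply $\E(\partial_Hf)=0$ with
$H=H^{\alpha\beta}$ to each coefficient $f$ of $w_{\alpha\beta}\,e^Y$.
Summing over $\alpha,\beta$ and dividing by $\E(e^Y)$, we get
\[
\sum_{l=0}^{m-1}(-1)^l
\big\langle\Tr u_l\Tr v_l-\Tr(u_l^tv_l)\big\rangle
=\sum_{j=1}^rs_j\big\langle\Tr\big((w^t-w)Dp_j\big)\big\rangle .
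\]
Now $\langle X\rangle$ and
$\langle XX'\rangle-\langle X\rangle\langle X'\rangle$ are the
derivatives $\partial_s$ and $\partial_s\partial_{s'}$, at $s=s'=0$,
of the cumulant generating series $\log\E(e^{sX+s'X'+Y})$. So their
coefficients of $\prod_{j\in S}s_j$ are the joint cumulants of
$(\Tr p_j)_{j\in S}$ with $X$, and with $X,X'$, respectively.
Comparing coefficients of $s_1\cdots s_r$ in the last display gives
(\ref{eq:loop}).
\end{proof}

\begin{corollary}\label{cor:normalized}
For $r=0$ we have
\begin{equation}\label{eq:one}
\hK(w)=-\sum_{l=1}^{m-1}(-1)^l\hK(u_l)\hK(v_l)+R,
\end{equation}
and for $r\geq1$ we have
\begin{multline}\label{eq:many}
\hK(w,p_{[r]})=\delta_{r,1}\,\hK\big((w^t-w)Dp_1\big)\\
-\sum_{l=1}^{m-1}(-1)^l\Big\{\hK(u_l)\hK(v_l,p_{[r]})
+\hK(v_l)\hK(u_l,p_{[r]})\Big\}+R.
\end{multline}
In both cases $R$ is a sum of a fixed number of terms, each equal to
$\pm d^{-1}$ or $\pm d^{-2}$ times one of the following:
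\begin{enumerate}
\item[(a)] $\hK(u_l^tv_l,p_{[r]})$, $\hK(u_l,v_l,p_{[r]})$, or
$\hK((w^t-w)Dp_j,p_{[r]\setminus\{j\}})$;
\item[(b)] $\hK(u_l,p_S)\,\hK(v_l,p_{[r]\setminus S})$ with $l\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $u_0=1$, the sum over $S$ in (\ref{eq:loop}) equals
$d\,K(w,p_{[r]})$ when $l=0$. Divide (\ref{eq:loop}) by $d^2$ if
$r=0$, and by $d$ if $r\geq1$. Passing from $K$ to $\hK$ produces one
factor $d$ for each cumulant with a single argument. The terms in
which the powers of $d$ cancel are the ones displayed, and the others
make up $R$.
\end{proof}

\section{Convergence of the Cumulants}\label{sec:convergence}

By a \emph{cumulant of degree $N$} we mean $\hK(q_1,\dots,q_n)$, where
the $q_i$ are non-constant monomials whose degrees add up to $N$.
There are finitely many for each $N$. Call such a cumulant \emph{pure}
if every $q_i$ lies in $\cA\cup\cB$, and \emph{mixed} otherwise.

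A pure cumulant with arguments from both $\cA$ and $\cB$ is $0$ by
independence, and the other pure cumulants are covered by our
hypothesis. So every pure cumulant converges, with limit $0$ if
$n\geq3$.

After permuting its arguments and cyclically rotating one of them, a
mixed cumulant takes the form $\hK(w,p_{[r]})$, where $w$ is an even
word whose factors are \emph{non-constant} monomials. We shall always
write it in this way. Then $u_l$ and $v_l$ are non-constant and of
smaller degree than $w$ for $1\leq l\leq m-1$.

\begin{theorem}\label{thm:convergence}
The limit $\phi_n(q_1,\dots,q_n)=\lim_{d}\hK(q_1,\dots,q_n)$ exists
for all $n\geq1$ and $q_1,\dots,q_n\in\cC$.
\end{theorem}

\begin{proof}
By multilinearity it suffices to show that the cumulants of degree $N$
converge, and we use induction on $N$. Let $M_d<\infty$ be the largest
of their absolute values. We claim that each of them has the form
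\begin{equation}\label{eq:claim}
(\text{a convergent sequence})+\rO(M_d/d).
\end{equation}

For pure cumulants this is clear. To a mixed one we apply Corollary
\ref{cor:normalized}. The sums over $l$ in (\ref{eq:one}) and
(\ref{eq:many}), and the terms of type (b), involve only cumulants of
degree less than $N$, so they converge. Each expression of type (a) is
either $0$ or a fixed signed sum of cumulants of degree $N$, so these
contribute $\rO(M_d/d)$ to $R$. This proves (\ref{eq:claim}) when
$r\neq1$, and in particular for all cumulants with one argument. When
$r=1$ there is the further term $\hK((w^t-w)Dp_1)$. It is a fixed
signed sum of cumulants of degree $N$ with one argument, so it too has
the form (\ref{eq:claim}). The claim is proved.

Taking the maximum gives $M_d\leq C+CM_d/d$ for some constant $C$.
Hence $M_d\leq2C$ for $d\geq2C$, and the error term in
(\ref{eq:claim}) tends to $0$.
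\end{proof}

It follows that $R\to0$ in Corollary \ref{cor:normalized}. So for
arbitrary even words $w,p_1,\dots,p_r$ we have
\begin{equation}\label{eq:limone}
\phi(w)=-\sum_{l=1}^{m-1}(-1)^l\phi(u_l)\phi(v_l)
\end{equation}
and, when $r\geq1$,
\begin{multline}\label{eq:limmany}
\phi_{r+1}(w,p_{[r]})=\delta_{r,1}\,\phi\big((w^t-w)Dp_1\big)\\
-\sum_{l=1}^{m-1}(-1)^l\Big\{\phi(u_l)\phi_{r+1}(v_l,p_{[r]})
+\phi(v_l)\phi_{r+1}(u_l,p_{[r]})\Big\}.
\end{multline}
No more matrix calculations are needed.

\section{First Order Freeness and Fluctuation Moments}
\label{sec:freeness}

For $a\in\cC$ let $a^\circ=a-\phi(a)$.

\begin{proposition}\label{prop:first}
The subalgebras $\cA$ and $\cB$ are free with respect to $\phi$.
\end{proposition}

\begin{proof}
Let $(a_1,\dots,a_m)$ be centred and alternating, and let
$w=a_1\cdots a_m$. We show that $\phi(w)=0$ by induction on $m$, the
case $m=1$ being trivial. If $m$ is even, traciality lets us assume
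that $a_1\in\cA$. Then every $\phi(u_l)$ in (\ref{eq:limone}) is $0$
by induction. If $m\geq3$ is odd, then $a_m$ and $a_1$ lie in the same
subalgebra, and
\[
\phi(w)=\phi\big((a_ma_1)^\circ a_2\cdots a_{m-1}\big)
+\phi(a_ma_1)\,\phi(a_2\cdots a_{m-1}).
\]
Both terms are $0$ by induction.
\end{proof}

The next fact is standard (see \cite[Lecture 5]{ns} or
\cite[\S 5]{mp}), and we include its proof.

\begin{lemma}\label{lem:nested}
If $(c_1,\dots,c_m)$ and $(b_1,\dots,b_n)$ are centred and
alternating, then $\phi(c_m\cdots c_1b_1\cdots b_n)$ is $0$ for
$m\neq n$ and is $\prod_{i}\phi(c_ib_i)$ for $m=n$.
\end{lemma}

\begin{proof}
We have
\[
\phi(c_m\cdots c_1b_1\cdots b_n)
=\phi(c_1b_1)\,\phi(c_m\cdots c_2b_2\cdots b_n).
\]
Indeed, if $c_1$ and $b_1$ come from different subalgebras, both sides
are $0$ by freeness. Otherwise the two sides differ by
$\phi(c_m\cdots c_2(c_1b_1)^\circ b_2\cdots b_n)$, which is $0$ by
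freeness. Repeat until one tuple is used up. The remaining factor is
$\phi(1)=1$ if $m=n$, and is $0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:second}
Condition {\rm(2)} of Definition \ref{def:free} holds.
\end{proposition}

\begin{proof}
Let $w=a_1\cdots a_m$ and $p=b_1\cdots b_n$ be the products of two
centred, cyclically alternating tuples. The case $m=n=1$ follows from
independence. As $\phi_2$ is symmetric, we may now suppose that $m$ is
even. Neither $\phi_2(w,p)$ nor (\ref{eq:spoke}) changes when a tuple
is rotated cyclically, so we may suppose that $a_1\in\cA$, and also
that $b_1\in\cA$ if $n$ is even. If $n=1$ we regard $p$ as the even
word $b_1\cdot1$ or $1\cdot b_1$.

By freeness $\phi(u_l)=\phi(v_l)=0$ for $1\leq l\leq m-1$, so
(\ref{eq:limmany}) reduces to
\[
\phi_2(w,p)=\phi\big((w^t-w)\,Dp\big).
\]
If $n=1$ then $Dp=b_1-b_1=0$, as required. If $n$ is even then
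\begin{equation}\label{eq:signs}
\phi_2(w,p)=\sum_{l=0}^{n-1}(-1)^l
\big\{\phi(w^tp^{(l)})-\phi(wp^{(l)})\big\},
\end{equation}
where $p^{(l)}=b_{l+1}\cdots b_{l+n}$, with indices modulo $n$. By
Lemma \ref{lem:nested} every term is $0$ if $m\neq n$. If $m=n$, the
same lemma and the identity $\phi(a^tb)=\phi(ab^t)$ give
\[
\phi(w^tp^{(l)})=\prod_{i=1}^n\phi(a_ib_{l+i}^t),
\qquad
\phi(wp^{(l)})=\prod_{i=1}^n\phi(a_ib_{l+1-i}).
\]
Consider the factors with $i=1$. The first product vanishes for odd
$l$, since then $b_{l+1}\in\cB$. The second vanishes for even $l$,
since then $b_l\in\cB$. So all the signs in (\ref{eq:signs}) may be
replaced by $+$, and the result is (\ref{eq:spoke}).
\end{proof}

\section{Higher Cumulants and the Main Result}\label{sec:main}

\begin{proposition}\label{prop:higher}
For $n\geq3$ we have $\phi_n=0$ on $\cC$.
\end{proposition}

\begin{proof}
It suffices to treat non-constant monomials, and we use induction on
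the sum of their degrees. We saw in section \ref{sec:convergence} that
pure cumulants with $n\geq3$ tend to $0$. For a mixed one use
(\ref{eq:limmany}) with $r=n-1\geq2$. The first term on the right is
absent. Every other term contains a value of $\phi_n$ of smaller
degree, which is $0$ by induction.
\end{proof}

\begin{theorem}[Mingo and Popa \cite{mp}]\label{thm:main}
Let $\{A_i\}_i$ and $\{B_j\}_j$ be independent families of random
matrices. If each has a real second order limit distribution and
$\{A_i\}_i$ is orthogonally invariant, then the two families are
asymptotically real second order free.
\end{theorem}

\begin{proof}
The union has a real second order limit distribution by Theorem
\ref{thm:convergence} and Proposition \ref{prop:higher}. The two
conditions of Definition \ref{def:free} are Propositions
\ref{prop:first} and \ref{prop:second}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

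In \cite{mp} the main theorem is deduced from results on a Haar
orthogonal matrix $O$ and an independent family. The order can now be
reversed. The matrix $O$ is orthogonally invariant. It has a real
second order limit distribution, because the joint moments of
$\Tr O,\Tr O^2,\dots$ converge to those of independent Gaussian
variables \cite{ds}. So Theorem \ref{thm:main} shows that $O$ is
asymptotically real second order free from any independent family with
a real second order limit distribution.

The argument also applies to the unitarily invariant ensembles of
\cite{mss}, where one uses polynomials without transposes. There
$\E(\partial_Hf)=0$ holds for anti-Hermitian $H$, and hence by complex
linearity for $H=e_{\alpha\beta}$. With this choice every term
containing a transpose disappears from (\ref{eq:loop}), and only the
first product in (\ref{eq:spoke}) remains. The reversed spoke diagrams
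of the real case thus come from the second term of
$e_{\alpha\beta}-e_{\beta\alpha}$.

\end{document}
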